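\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\begin{document}

\title[Characteristic foliations and stably removable sets]
{Characteristic foliations of low regularity and a characterization of stably removable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a maximally real hypersurface of a generic manifold $M\subset\C^n$ of CR dimension one. Merker and Porten proved, in class $\CC^{2,\alpha}$, that closed subsets of $N$ which are nontransversal to the characteristic foliation are removable. We prove this for $N$ of class $\CC^1$. For $N$ of class $\CC^{1,\alpha}$, we replace their condition by a strictly weaker one, which holds for every closed set containing no Lipschitz hypersurface. For smooth $N$, we prove a converse: their condition characterizes the compact sets whose removability is stable under small perturbations.
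\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}\scriptsize
\centerline{\bf Table of contents}\smallskip
{\bf 1. Introduction\\
2. Description of the proof and organization of the paper\\
3. Leaves, orbits and wedges\\
4. Construction of cuspidal half-wedges\\
5. Regular points and the residual set\\
6. Thin strips and the continuity principle\\
7. CR- and $L^{\sf p}$-removability; proof of Theorem 1.1\\
8. Construction of nonremovable sets\\
9. References}
\end{minipage}
\end{center}

\section*{\S1. Introduction}

A closed subset of a CR manifold $M$ may be removable because of its size or because of its position. Under minimality assumptions, sets of vanishing $(\dim M-2)$-dimensional Hausdorff measure are removable \cite{MP3}. For subsets of a hypersurface of $M$, position decides. The most delicate case is CR dimension one, where a generic hypersurface has no complex tangent directions.

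B.~J\"oricke \cite{J1} discovered that compact subsets of totally real $\CC^2$ discs in the sphere $S^3$ are removable. J.~Duval \cite{D} related the hulls of more general surfaces to their characteristic foliations, and E.~Porten \cite{P} dispensed with pseudoconvexity for smooth discs. J.~Merker and E.~Porten \cite{MP1} then found a sufficient condition valid in every codimension. To our knowledge, this is still the strongest result; see \cite[Part VI]{MP2} for a survey. We lower its regularity, weaken its geometric hypothesis, and prove a converse.

Throughout, $M\subset\C^n$, $n\ge2$, is a generic $\CC^2$ submanifold of CR dimension one, $N\subset M$ is a connected maximally real $\CC^1$ hypersurface (the $M^1$ of \cite{MP1}), $C\subset N$ is closed in $M$, and $0<\alpha<1$. The {\sl characteristic line field} $TN\cap T^cM$ is only continuous, but it is uniquely integrable (Lemma 3.2). Its maximal integral curves are the {\sl leaves}. A CR manifold is {\sl globally minimal} if it is a single CR orbit.

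Let $\nu$ be the Euclidean normal bundle of $M$. A point near $M$ is uniquely $q+y$, with {\sl base} $q\in M$ and {\sl height} $y\in\nu_q$. A {\sl wedge at} $(q_0,v_0)\in\nu$ is a set of points $q+sv$, where $(q,v)$ runs through a neighborhood of $(q_0,v_0)$ in $\nu$ and $0<s<s_0$. We allow $v_0=0$. An open set is {\sl attached to} $M'\subset M$, with {\sl direction} $\eta$, if $\eta$ is a continuous section of $\nu$ over $M'$ and the set contains a wedge at each $(q,\eta(q))$.

We use the three notions of removability of \cite{MP1}. The set $C$ is {\sl CR-removable} if the continuous CR functions on $M\setminus C$ extend holomorphically to an open set attached to $M$. It is {\sl $L^{\sf p}$-removable} if every $f\in L^{\sf p}_{loc}(M)$ which is CR off $C$ is CR on $M$. It is {\sl $\W$-removable} if, for each $W$ attached to $M\setminus C$ with direction $\eta$, there are $W'$ attached to $M$ with some direction $\eta'$, and $W''\subset W\cap W'$ attached to $M\setminus C$ with direction $\eta$, such that each $f\in\OO(W)$ agrees on $W''$ with an element of $\OO(W')$. We also require $W'$ to contain wedges in all the directions of $[\eta(q),\eta'(q)]$ for $q\notin C$, so that the new function is locally a continuation of the old one.

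Our first result concerns discs.

\begin{stmt}{Theorem 1.1}
Let $M\subset\C^2$ be a globally minimal $\CC^{2,\alpha}$ hypersurface. Every compact subset of a totally real open $\CC^1$ disc in $M$ is CR-, $\W$- and $L^{\sf p}$-removable. If $M=S^3$, it is polynomially convex.
\end{stmt}

Even for the sphere, the earlier statements known to us require class $\CC^2$. In an arbitrary strictly pseudoconvex boundary, polynomial convexity can fail \cite{Mo}.

For the general result, let $A\subset N$ be closed. A simple compact arc of a leaf {\sl supports} $A$ if it meets $A$, its endpoints are outside $A$, and it is a uniform limit of arcs of leaves disjoint from $A$. The nontransversality condition of \cite{MP1} reads:
\begin{itemize}
\item[$\mathcal F\{C\}$:] every nonempty closed subset of $C$ has a supporting arc.
\end{itemize}
Their principal result, Theorem 1.2' of \cite{MP1}, says that $\mathcal F\{C\}$ implies the three kinds of removability when $M$ is globally minimal and $M$, $N$ are $\CC^{2,\alpha}$.

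An {\sl exterior normal} of $A$ at $p\in A$ is a covector $\omega\in T_p^*N\setminus\{0\}$ such that, in a chart, $\omega(x-p)\le o(|x-p|)$ for $x\in A$. We call $A$ {\sl transversal} to a continuous line field if the kernels of its exterior normals make a locally uniformly positive angle with that field. We call $A$ {\sl almost transversal} if it is transversal to a sequence of line fields converging locally uniformly to the characteristic one. The new condition is:
\begin{itemize}
\item[$\mathcal T\{C\}$:] no nonempty closed subset of $C$ is almost transversal.
\end{itemize}
It is implied by $\mathcal F\{C\}$ (Lemma 3.4). Our principal result is the following.

\begin{stmt}{Theorem 1.2}
Let $M$ be of class $\CC^2$, and assume either that
\begin{itemize}
\item[\bf(a)] $N$ is of class $\CC^1$ and $\mathcal F\{C\}$ holds, or that
\item[\bf(b)] $N$ is of class $\CC^{1,\alpha}$ and $\mathcal T\{C\}$ holds.
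\end{itemize}
Then $C$ is $\W$-removable. If moreover $M$ is $\CC^{2,\alpha}$ and $M\setminus C$ is globally minimal, then $C$ is CR- and $L^{\sf p}$-removable for $1\le{\sf p}\le\infty$. When $C$ contains no whole leaf, as is always so in case {\bf(a)}, global minimality of $M$ suffices.
\end{stmt}

Case {\bf(b)} has a consequence which does not mention the foliation.

\begin{stmt}{Corollary 1.3}
If $N$ is $\CC^{1,\alpha}$ and $C$ contains no piece of a Lipschitz hypersurface of $N$, the conclusions of Theorem 1.2 hold. This applies whenever $C$ has topological dimension at most $n-2$.
\end{stmt}

For example, let $n\ge3$, let $N\cong\R\times\R^{n-1}$ be foliated by the first factor, and let $C$ be the product of $\R$ with a Cantor set of positive measure. The corollary applies, whereas neither \cite{MP1} nor \cite{MP3} does.

The word ``almost'' cannot be dropped from $\mathcal T\{C\}$. Take $M=\{y_2=y_1^3\}$, $N=\R^2$ and the leaf $C=\{x_2=0\}\subset N$. No nonempty closed subset of $C$ is transversal to the characteristic field, yet $1/z_2$ shows that $C$ is not CR-removable.

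In \cite{MP1}, the sharpness of $\mathcal F$ is supported by examples. We prove its necessity in general, in the following sense. Call a compact set $K\subset N$ {\sl stably removable} if it has a compact neighborhood in $N$ which is $\W$-removable in every generic $\CC^2$ manifold $\widetilde M\supset N$ of CR dimension one whose characteristic line field is uniformly close enough to that of $M$.

\begin{stmt}{Theorem 1.4}
Let $N$ be of class $\CC^\infty$ and let $K\subset N$ be compact. Then $K$ is stably removable if and only if $\mathcal F\{K\}$ holds.

If $K$ contains no whole leaf and $\mathcal F\{K\}$ fails, no perturbation of $M$ is needed: each compact neighborhood of $K$ in $N$ is neither CR- nor $\W$-removable in any sufficiently thin neighborhood of $N$ in $M$.
\end{stmt}

We do not characterize the removability of an individual set without passing to its neighborhoods, and we claim no converse for $L^{\sf p}$-removability. Complex tangencies are not considered here.

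\section*{\S2. Description of the proof and organization of the paper}

\subsection*{2.1. Half-wedges and strips}
As in \cite{MP1}, we first extend functions to half-wedges bordering $N$, and then show that a residual set is empty. Since $N$ is only $\CC^1$, we use discs with a corner, a device of Tumanov \cite{T2} and Zaitsev--Zampieri \cite{ZZ}, together with Tumanov's normal deformations \cite{T1}. The resulting half-wedges have a cusp: at distance $\delta$ from $N$, their height is about $\delta^{4/3}$.

In place of the half-attached discs of \cite{MP1}, we use long thin strips. A characteristic arc, smoothed by a Gaussian of width $\delta$, becomes a holomorphic strip which stays within $O(\delta^2)$ of $M$, although the arc is only $\CC^1$. Since $\delta^2\ll\delta^{3/2}\ll\delta^{4/3}$, raising the strip by $\delta^{3/2}$ puts its long sides in the two half-wedges, and the continuity principle applies. Complex curves which follow characteristic arcs go back to \cite{J1} and \cite{D}.

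When $N$ is $\CC^{1,\alpha}$ there is no cusp, and the strips may follow an open cone of directions. This gives case {\bf(b)}, which was suggested by the microlocal form of Holmgren's theorem \cite[\S8.5 and \S9.6]{H}.

\subsection*{2.2. Organization}
Section 3 contains preliminaries. Sections 4, 5 and 6 prove $\W$-removability, and Section 7 deduces the other two kinds. Section 8 proves Theorem 1.4 by constructing pseudoconvex sets related to the tuboids of \cite{BI}. In Sections 3 to 6, all sets and constants are independent of the function $f$ to be extended, unless they bound $f$ or its integrals.

\section*{\S3. Leaves, orbits and wedges}

\subsection*{3.1. Adapted frames}
Write $[v]\in\nu_q$ for the normal component of $v\in\C^n$. A {\sl frame} at $q\in M$ consists of a vector $X\in T^c_qM\setminus\{0\}$ and a complement $E$ of $T^c_qM$ in $T_qM$. In the coordinates $z=q+z_1X+x'+Jy'$, with $x',y'\in E$, the manifold $M$ is a graph $y'=\varphi(z_1,x')$, where $\varphi(0)=0$ and $d\varphi(0)=0$. We identify $JE$ with $\nu_q$ through $v\mapsto[v]$.

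Near $N$, choose a defining function $\sigma$ of $N$ in $M$, as regular as $N$, and put $M^\pm=\{\pm\sigma>0\}$. The {\sl adapted frame} at $q$ is determined by
\[
d\sigma(X)=0,\qquad d\sigma(JX)=1,\qquad E=\ker d\sigma\cap X^\perp .
\]
It is continuous in $q$, and $X$ spans the characteristic line along $N$. If $N$ is one-sided, $\sigma$ is defined up to sign; all our constructions commute with this change of sign.

\begin{stmt}{Lemma 3.2}
The characteristic line field is uniquely integrable.
\end{stmt}

\begin{proof}
In the adapted frame at a point of $N$, the bundle $T^cM$ has equations $dx'=a_1dx_1+a_2dy_1$, with $a_1,a_2$ of class $\CC^1$ and zero at the origin. The hypersurface $N$ has an equation $y_1=h(x)$ with $|dh|\le1$. Parametrize by $x_1=s$ two integral curves issued from the origin, marking the second by a tilde, and put $\Delta=x'-\tilde x'$. Then $|y_1-\tilde y_1|\le|\Delta|$, and integration by parts gives
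\[
\Delta(s)=\tilde a_2(y_1-\tilde y_1)(s)+\int_0^s\bigl[(a_1-\tilde a_1)+(a_2-\tilde a_2)\dot y_1-\dot{\tilde a}_2(y_1-\tilde y_1)\bigr].
\]
The first term has norm at most $|\Delta(s)|/2$, and the integrand is $O(|\Delta|)$. By Gronwall's lemma, $\Delta=0$.
\end{proof}

By Ascoli's theorem, trajectories of vector fields tending uniformly to $X$ therefore converge to those of $X$, locally uniformly in the initial point. The next lemma is contained in \cite[Lemma 3.5]{MP1} when $N$ is $\CC^{2,\alpha}$.

\begin{stmt}{Lemma 3.3}
If $M$ is $\CC^{2,\alpha}$ and globally minimal, and $C$ contains no whole leaf, then $M\setminus C$ is globally minimal.
\end{stmt}

\begin{proof}
Let $x\in N$, and let $Y$ be a local $\CC^1$ section of $T^cM$ pointing into $M^+$. For small $u>0$, the points $\exp(uY)x$ lie in one orbit $O^+(x)$ of $M\setminus C$. Flowing a small piece of this orbit along $Y$, we get a $\CC^1$ submanifold $P\ni x$, transversal to $N$, with $P\cap M^+$ open in $O^+(x)$. By continuity, $T^cM\subset TP$ on $P\cap\overline{M^+}$.

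Peano's theorem in $P$ and uniqueness in $M$ show that $P$ contains the leaf near $x$, and a short forward trajectory from $x$ of any other field like $Y$. So $O^+(x)$ is independent of $Y$ and locally constant along leaves. The same holds for $O^-(x)$. The two orbits agree off $C$, hence everywhere on $N$.

Assign this orbit to $x\in C$, and to any other point its own orbit. The assignment is constant along trajectories of local sections of $T^cM$ which are transversal to $N$ wherever they meet it. These sections span $T^cM$, so their orbits are the CR orbits. Thus the assignment is constant.
\end{proof}

The closure of a leaf contained in $C$ has no supporting arc. Hence $\mathcal F\{C\}$ excludes whole leaves, and Lemma 3.3 gives the last sentence of Theorem 1.2. Part (ii) of the next lemma reduces Corollary 1.3 to Theorem 1.2. Part (i) follows \cite[\S5]{MP1}.

\begin{stmt}{Lemma 3.4}
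Let $A\subset N$ be nonempty, closed and almost transversal. Then {\rm(i)} $A$ has no supporting arc, and {\rm(ii)} $A$ contains a piece of a Lipschitz hypersurface.
\end{stmt}

\begin{proof}
(i) Give $N$ a compatible smooth structure. Suppose that an arc supports $A$, and take a small transversal ball $B$ at one of its points in $A$. For a smooth field $Z$ close to $X$, the corresponding $Z$-arcs through $B$ have their ends outside $A$, and some but not all of them meet $A$. Those which do are parametrized by a nonempty proper closed subset of $B$. Touching this subset by a ball and pulling back along $Z$, we get an exterior normal of $A$ which annihilates $Z$. On compact sets, transversality persists under small perturbations of the field, so we have a contradiction.

(ii) We may assume $A\ne N$, so that $A$ has an exterior normal at some point $0$. In suitable coordinates $(x_1,x')$, all exterior normals near $0$ satisfy $|\omega'|\le R|\omega_1|$, and $(h,0)\notin A$ for a small $h>0$. For $x'$ near $0$, put
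\[
g(x')=\max\bigl(\{-h\}\cup\{x_1\le h:(x_1,x')\in A\}\bigr).
\]
This function is upper semicontinuous, $g<h$ and $g(0)\ge0$. Maximize $g(x')-\phi(|x'-x_0'|)$, where $\phi'\ge2R$, $\phi$ is linear near $0$, and $\phi$ becomes infinite at a small fixed radius. At a maximum point $x'\ne x'_0$, we would have $g(x')>-h$ and a forbidden exterior normal. So the maximum is at $x_0'$. Hence $g$ is Lipschitz, and its graph lies in $A$ near $0$.
\end{proof}

\subsection*{3.5. Approximation by entire functions}
By the {\sl region of convergence} of a sequence of entire functions, we mean the largest open set where it converges locally uniformly. This region contains every analytic disc whose boundary it contains: apply the maximum principle to the translates of the disc. We use the Baouendi--Treves approximation \cite{BT} in the following form, where $dw=dw_1\wedge\dots\wedge dw_n$ and $z^2=\sum z_j^2$.

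\begin{stmt}{Lemma 3.6}
Let $S_\theta=\{x+ig_\theta(x):|x|\le5\rho\}$ be a path-connected continuous family of graphs, with $|g_\theta|<\rho$ and Lipschitz constants less than $1/2$. Let $f_\theta$ be holomorphic near $S_\theta$ and be continued analytically as $\theta$ varies. Put
\[
P^\theta_\tau(z)=(\tau/\pi)^{n/2}\int_{S_\theta}e^{-\tau(z-w)^2}f_\theta(w)\,dw .
\]
On $U=\{|x|<\rho,\ |y|<\rho\}$, any two of these functions differ by $O(e^{-4\rho^2\tau})$. As $\tau\to\infty$, each of them converges to $f_\theta$ near $S_\theta\cap U$, for every $\theta$.
\end{stmt}

\begin{proof}
If $z\in U$, $|\Re w|\ge4\rho$ and $|\Im w|<\rho$, then $\Re(z-w)^2\ge5\rho^2$. Stokes' theorem gives the first assertion. For $z,w$ on one graph, $\Re(z-w)^2\ge\frac34|\Re(z-w)|^2$, so the kernel is an approximate identity on $S_\theta$. This is uniform on small translates of $S_\theta$, whence the second assertion.
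\end{proof}

The next statement is a form of the local tube theorem.

\begin{stmt}{Lemma 3.7}
Let a holomorphic function be continued through a chain of wedges along a path in $\nu_q$. Then some sequence of entire functions converges on wedges at $(q,v)$ for all $v$ in the convex hull of the path, and its limit has the given germs along the path. These wedges depend only on the chain.
\end{stmt}

\begin{proof}
Apply Lemma 3.6 to the slices $y_1={\rm const}$ of $M$, translated by $sv$ with $v$ near the path and $s>0$ small. This gives convergence in the directions of a connected open neighborhood of the path. A vector $v$ of the convex hull is the mean value of a smooth loop in that neighborhood. Since $T_qM$ is generic, there is an analytic disc $\Phi$ with $\Phi(0)=v$ such that $[\Phi]$ describes this loop on the circle. For $q'$ near $q$ and small $s>0$, $t\in\C^n$, the discs $q'+s(\Phi+t)$ have their boundaries in the region of convergence. Their centers fill a wedge at $(q,v)$.
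\end{proof}

\subsection*{3.8. The cones of extension}
Fix $W$ attached to $M\setminus C$, with direction $\eta$, and let $f$ range over $\OO(W)$. For $q\notin C$, let $\Gamma_q$ be the set of $v\in\nu_q$ to which all $f$ can be continued from $\eta(q)$ through a common chain of wedges. By Lemma 3.7, $\Gamma_q$ is a convex cone, and the germ of $f$ obtained at $(q,v)$ does not depend on the chain. The union $\Gamma$ of the $\Gamma_q$ is open in $\nu$.

Wedges are unions of initial segments of normal rays, and two holomorphic functions which agree near the start of a ray agree along it. Compatible germs therefore glue to a single function. After shrinking $W$ and then enlarging it in this way, we may assume that $W$ contains a wedge at every point of $\Gamma$.

Choose a $\CC^2$ map $e:M\to\C^n$, small in $\CC^1$ and zero on $C$, such that
\[
[e(q)]\in\Gamma_q,\qquad q+d\,e(q)\in W\qquad(q\notin C,\ 0<d\le1).
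\]
One can take $e=\sum\eps_j\chi_jv_j$, with constant vectors $v_j$, a partition of unity $(\chi_j)$ on $M\setminus C$, and rapidly decreasing $\eps_j>0$. Put $M_d=\{q+d\,e(q):q\in M\}$ and transport $\sigma$ to $M_d$.

\section*{\S4. Construction of cuspidal half-wedges}

\subsection*{4.1. Discs with a corner}
Let $\beta\in\{3/4,1\}$. Let $\lambda$ be holomorphic in the unit disc $\Delta$, continuous on $\overline\Delta$ and $\CC^1$ on $\overline\Delta\setminus\{1\}$, with $\lambda(1)=0$ and $\lambda'=O(|1-\zeta|^{\beta-1})$. For $g$ defined on the circle, let $\|g\|$ be the $\CC^{1/2}$ norm of $g/(\zeta-1)$. Given a frame at $q$, a {\sl push} is a $\CC^{1/2}$ map $\psi:\partial\Delta\to JE\cong\nu_q$ supported in $\{\Re\zeta\le1/2\}$. We put
\[
\Pi\psi=\frac1\pi\int_{\partial\Delta}\frac{\psi(\zeta)}{|1-\zeta|^2}\,|d\zeta| .
\]

\begin{stmt}{Lemma 4.2}
For small $r>0$ and $\|\psi\|\le r^{5/4}$, there is a unique analytic disc $A_\psi=q+r\lambda X+A'$, with $A'$ valued in $E\oplus JE$ and $\|A'\|\le r$, such that $A_\psi-\psi$ maps the circle into $M$. There is $v(\psi)\in\nu_q$ such that, as $s\to0^+$, the point $A_\psi(1-s)$ has base $q+O(s^\beta)$ and height $s(v(\psi)+o(1))$. Moreover,
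\begin{equation}\tag{4.3}
v(0)=O(r^2),\qquad v(\psi)-v(\tilde\psi)=\Pi(\psi-\tilde\psi)+O(r\|\psi-\tilde\psi\|).
\end{equation}
The estimates are locally uniform. Both $A_\psi$ and $v(\psi)$ are continuous in $q$, the frame, $r$, $\psi$ (in the uniform norm) and $M$ (in the $\CC^2$ topology).
\end{stmt}

\begin{proof}
For real $g$ with $\|g\|<\infty$, the holomorphic function vanishing at $1$ with imaginary part $g$ on the circle is
\[
\mathcal Sg(z)=\frac{z-1}{\pi}\int_{\partial\Delta}\frac{g(\zeta)}{\zeta-1}\,\frac{d\zeta}{\zeta-z}.
\]
By Privalov's theorem, $\mathcal Sg/(z-1)$ has $\CC^{1/2}(\overline\Delta)$ norm $O(\|g\|)$. We must solve
\[
A'=\mathcal S\bigl(\varphi(r\lambda,\Re A')+J^{-1}\psi\bigr).
\]
The function $\varphi(r\lambda,0)/(\zeta-1)$ tends to $0$ at $1$ and has derivative $O(r^2|1-\zeta|^{-1/2})$. Hence $\|\varphi(r\lambda,0)\|=O(r^2)$. If $\|u\|,\|\tilde u\|\le r$, then $\varphi(r\lambda,u)-\varphi(r\lambda,\tilde u)$ is the product of $u-\tilde u$ by a matrix of $\CC^{1/2}$ norm $O(r)$, since $d\varphi$ is Lipschitz and vanishes at $0$. So the right-hand side is a contraction of the ball of radius $r$, with ratio $O(r)$. Its fixed points satisfy
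\[
\|A'_0\|=O(r^2),\qquad \|A'_\psi-A'_{\tilde\psi}-\mathcal SJ^{-1}(\psi-\tilde\psi)\|=O(r\|\psi-\tilde\psi\|).
\]
Put $v(\psi)=\lim_{s\to0}[A'(1-s)]/s$. Poisson's formula gives (4.3). The assertion on the height holds because $\varphi$ contributes only $O(s^{2\beta})=o(s)$. Continuity follows from uniqueness and the compactness of $\CC^{1/2}\subset\CC^0$.
\end{proof}

Let now the frame, $r$ and $\psi$ depend continuously on $q$, and write $w(q)=v(\psi)$. Fix a smooth $\kappa\ge0$, supported in $\{\Re\zeta\le1/2\}$, with $\Pi\kappa=1$. Let $A_{q,t}$ be the disc with push $\psi+\kappa t$, where $t\in\nu_q$ and $|t|\le t_1$. We assume that $r$ is small and that these pushes have norm at most $r^{5/4}$.

\begin{stmt}{Lemma 4.4}
For small $s>0$, locally uniformly in $q_0$, each point $q_0+sv$ with $|v-w(q_0)|\le t_1/2$ equals $A_{q,t}(1-s)$ for some $t$ and some $q=q_0+O(s^\beta)$. For fixed $s$, this persists under small continuous perturbations of $(q,t)\mapsto A_{q,t}(1-s)$.
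\end{stmt}

\begin{proof}
Trivialize $\nu$ in a chart, and take $R$ large. On $\{|q-q_0|\le Rs^\beta\}\times\{|t|\le t_1\}$, consider the map $({\rm base}-q_0,\ s^{-1}{\rm height}-v)$, evaluated at $A_{q,t}(1-s)$. By Lemma 4.2, its two components differ from $q-q_0$ and $t$ by less than $Rs^\beta$ and $t_1$ respectively. So it has degree one over $0$.
\end{proof}

From now on, $\beta=3/4$ in case {\bf(a)} and $\beta=1$ in case {\bf(b)}.

\begin{stmt}{Proposition 4.5}
Near $N$, there are continuous sections $w_\pm$ of $\nu$ and a continuous function $\eps>0$ with the following property. Each $p\in N$ has a neighborhood $V$ in $M$ and a constant $c>0$ such that every $f$ continues from $M_d^\pm$ to a holomorphic function $f_\pm$ near
\begin{multline*}
H_\pm=\bigl\{q+d\,e(q)+sv:\ q\in V\cap M^\pm,\ 0\le d<c,\\
0<s<c|\sigma(q)|^{1/\beta},\ v\in\nu_q,\ |v-w_\pm(q)|<3\eps(q)\bigr\}.
\end{multline*}
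These directions $v$ belong to $\Gamma_q$, and $f_\pm$ has the same germ as $f$ at $(q,v)$.
\end{stmt}

\begin{proof}
We treat $M^+$. Apply Lemma 3.6 near $p$ to the level sets $\{\sigma=u\}$, $u>0$, displaced by $d\,e$, or by small positive multiples of $\CC^1$ maps $\theta$ with $[\theta]\in\Gamma$. By convexity of the $\Gamma_q$, these graphs form a connected family in $W$. We obtain a sequence of entire functions converging to $f$, whose region of convergence $D$ contains, over a fixed neighborhood of $p$, the $M_d^+$ for small $d>0$ and a wedge at each point of $\Gamma$ over $M^+$.

Use the adapted frames, and take
\[
\lambda=i(1-\zeta)^{3/4}\ \text{ in case {\bf(a)}},\qquad
\lambda=i(1-\zeta)-ic_0(1-\zeta)^{1+\alpha}\ \text{ in case {\bf(b)}},
\]
with $c_0>0$ small. On the circle, $\Im\lambda$ is bounded below by a positive multiple of $|1-\zeta|^{3/4}$, respectively of $|1-\zeta|^{1+\alpha}$. In the frame at $q$, the function $\sigma-\sigma(q)-y_1$ is $o(|z-q|)$, respectively $O(|z-q|^{1+\alpha})$. So for small $r$,
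\begin{equation}\tag{4.6}
\sigma\bigl(A_\psi(\zeta)-\psi(\zeta)\bigr)\ge\sigma(q)+c_1r|1-\zeta|^2\qquad(|\zeta|=1),
\end{equation}
with $c_1>0$. The same holds on $M_d$ for small $d$.

Fix $\kappa$ as above and a small continuous function $r=r(q)>0$. Let $\theta(\zeta)\in JE$ have the same normal component as $e$ at the point $A_0(\zeta)\in M$. Put
\[
\psi=t_0\kappa\theta,\qquad w_+(q)=v(\psi),\qquad \eps=t_1/12 .
\]
By (4.6), for $\sigma(q)\ge0$ the pushes act over a compact subset of $M^+$, locally uniformly in $q$. Over this subset, $D$ contains wedges of uniform size in all the directions near $[e]$. We can therefore choose continuous positive functions $t_0$, and then $t_1\ll t_0$, with the following property. For small $d>0$, the discs constructed on $M_d$ with pushes $\psi+\kappa t$, $|t|\le t_1$, and with $A(1)\in M_d^+$, have their boundaries in $D$. Here the pushes are projected to the adapted frames of $M_d$. We use the same $r,t_0,t_1$ for both signs.

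These discs lie in $D$, and their directions for $t=0$ tend to $w_+$ as $d\to0$. Apply Lemma 4.4 on $M_d$. The points $A(1)$ which it uses are in $M_d^+$ as soon as $s^\beta$ is a small multiple of $\sigma(q)$. This gives the part $d>0$ of $H_+$. The part $d=0$ follows from the stability statement of Lemma 4.4.

Finally, $D$ contains wedges in all the directions from $[e(q)]$ to $v$. This proves the last assertion.
\end{proof}

\section*{\S5. Regular points and the residual set}

\subsection*{5.1. Definitions}
For $q$ near $N$, let $B(q)\subset\nu_q$ be the open $\eps(q)$-neighborhood of the segment $[w_-(q),w_+(q)]$. Call $p\in N$ {\sl regular} if there are a neighborhood $V$ of $p$ in $M$ and $s_0>0$ such that, for every $f$, some holomorphic function on
\[
W_p=\{q+sv:\ q\in V,\ v\in B(q),\ 0<s<s_0\}
\]
has the same germ as $f$ at $(q,w_\pm(q))$ for all $q\in V\cap M^\pm$.

Over $V\setminus N$, such a function is the continuation of $f$ along normal rays. So the functions associated with different regular points agree with each other, and with $f_\pm$ on common initial segments of rays. The nonregular points form a closed subset $\Sigma$ of $N$, the {\sl residual set}.

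Define continuous fields $b\in E$ and $m\in JE$ along $N$ by $[m\pm Jb]=w_\pm$. For small $\delta>0$, put
\begin{equation}\tag{5.2}
a=\mu\delta,\qquad\text{where }\mu=\delta^{1/2}\text{ in case {\bf(a)}},
\end{equation}
while in case {\bf(b)}, $\mu>0$ is a small constant. In both cases, $\delta^2=o(a)$ and $a/\delta^{1/\beta}$ is small. Given $p\in N$, let
\[
M(\delta)=\{q+a\,\ell(\sigma(q)/\delta):\ q\in M\text{ near }p\},
\]
where $\ell(t)=m(p)+tJb(p)$ for $|t|\le1$, and $\ell(t)=\ell(\pm1)$ for $\pm t\ge1$. The parts $\pm\sigma\ge\delta$ of this Lipschitz manifold lie in $H_\pm$.

\begin{stmt}{Proposition 5.3}
Let $p\in N$.
\begin{itemize}
\item[\bf(A)] If $p\notin C$, then $p$ is regular and $B(p)\subset\Gamma_p$.
\item[\bf(B)] Suppose that, over a fixed neighborhood of $p$, for all small $\delta$ and all $f$, the functions $f_\pm$ have a common holomorphic extension near $M(\delta)$. Then $p$ is regular. The required bound on $\mu$ is locally uniform in $p$.
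\end{itemize}
\end{stmt}

\begin{proof}
For (A), put $\widetilde M_k=M_{1/k}$ and $v_\pm=w_\pm(p)+h[e(p)]$, with $h\ge0$ arbitrary. For (B), put $\widetilde M_k=M(1/k)$ and $v_\pm=w_\pm(p)$.

Slice $\widetilde M_k$ by the level sets of $\sigma$, and slice $H_\pm$ by the graphs $\{q+d\,e(q)+sv:\sigma(q)=u\}$ with constant $v$. For (A), add the translates of the level sets by $sv$, with $v$ near $e(p)$. Near $p$, this is a connected family along which $f$ is continued. Lemma 3.6 provides a sequence whose region of convergence $D$ contains, near $p$:
\begin{itemize}
\item all $\widetilde M_k$ with $k$ large;
\item the sets $H_\pm$, with $2.9\,\eps$ in place of $3\eps$ and a smaller $c$;
\item for (A), a wedge at $(p,[e(p)])$.
\end{itemize}
We claim that $D$ contains a wedge at $(p,v)$ whenever
\[
|v-\vartheta v_+-(1-\vartheta)v_-|\le\eps(p),\qquad0\le\vartheta\le1 .
\]
By compactness, the claim gives regularity. For (A), letting $h$ grow joins $B(p)$ to the ray of $[e(p)]$, so that $B(p)\subset\Gamma_p$.

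To prove the claim, use the discs of \S4.1 with $\lambda=1-\zeta$. Take smooth $\kappa_\pm\ge0$ supported near $\mp i$, with $\Pi\kappa_\pm=1$, and put
\begin{gather*}
\psi=r^{3/2}\bigl(\vartheta\kappa_+v_++(1-\vartheta)\kappa_-v_-\bigr),\\
\kappa=\vartheta\kappa_++(1-\vartheta)\kappa_-,\qquad t_1=\tfrac52\eps(p)r^{3/2}.
\end{gather*}
By (4.3), $v(\psi)=r^{3/2}(\vartheta v_++(1-\vartheta)v_-)+O(r^2)$. For small fixed $r$, Lemma 4.4 shows that the discs $A_{q,t}$ cover a wedge at $(p,v)$, each point being covered stably.

We now move these discs from $M$ to $\widetilde M_k$, keeping the $z_1$-component, the push and $\Re A'(0)$ fixed. In the frame at $q$, $\widetilde M_k$ is the graph of a function $\varphi_k$ with Lipschitz constant at most $1/2$, and $\varphi_k\to\varphi$ uniformly. Extend these functions to all $x'$ by retraction onto a ball. With $\mathcal H$ the Hilbert transform, the equation for $u=\Re A'$ is
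\[
u=\Re A'(0)-\mathcal H\bigl(\varphi_k(r\lambda,u)+J^{-1}(\psi+\kappa t)\bigr).
\]
This is a contraction in $L^2$. Since $\mathcal H$ commutes with differentiation, the iterates of a constant are uniformly bounded in $W^{1,2}$. The solutions are therefore continuous in $(q,t,\zeta)$, and the new discs converge uniformly to $A_{q,t}$ as $k\to\infty$.

Off the supports of $\kappa_\pm$, the new boundaries lie in $\widetilde M_k$. On these supports, $\pm\sigma\ge r/2$, and the push has size $O(r^{3/2})=o(r^{4/3})$ and direction within $\frac52\eps(p)$ of $v_\pm$. For small $r$ and large $k$, these boundary points lie in the reduced $H_\pm$. So the new discs lie in $D$, and the claim follows.
\end{proof}

\subsection*{5.4. Reduction to the residual set}
By (A), $\Sigma\subset C$. Suppose that $\Sigma$ is empty. Adding to $\Gamma$ the cones generated by $B(p)$, $p\in C$, we get an open subset of $\nu$ with nonempty convex fibers. It has a continuous section $\eta'$, and the germs at its points glue as in \S3.8. Thus $\W$-removability follows once we prove that $\Sigma=\emptyset$.

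\section*{\S6. Thin strips and the continuity principle}

\subsection*{6.1. Sweeping by arcs}
We use the Behnke--Sommer continuity principle as follows. Let $A_c$, $0\le c\le1$, be a continuous family of holomorphic maps from a closed rectangle to $\C^n$. Suppose that a function is continued along $A_1$ and, compatibly, along the boundaries of all $A_c$. Then it is continued along the whole family.

\begin{stmt}{Lemma 6.2}
Let $L\subset N$ be a compact set near which $\sigma$ is single-valued. There are $\theta,\mu_0>0$ with the following property, where $\mu\le\mu_0$ is as in {\rm(5.2)}.

Let $p\in L$, let $L_0\subset L\setminus\Sigma$ be compact, and let $I,I'$ be compact intervals with $0\in{\rm int}\,I$ and $I\subset{\rm int}\,I'$. Suppose that, for all small $\delta$ and all $x$ in a fixed neighborhood of $p$ in $N$, there is a continuous family of $\CC^1$ arcs $\gamma_c:I'\to L$, $0\le c\le1$, with
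\[
|\dot\gamma_c-(X+\mu b)(\gamma_c)|\le\theta\mu,\quad\gamma_0(0)=x,\quad\gamma_c(\partial I)\subset L_0,\quad\gamma_1(I)\subset L_0 .
\]
Then $p$ is regular.
\end{stmt}

\begin{proof}
{\it Step 1: the strips.} Define entire maps
\[
A_c(\zeta)=\frac1{\delta\sqrt\pi}\int_{I'}\bigl(\gamma_c(t)+a\,m(\gamma_c(t))\bigr)\,e^{-(\zeta-t)^2/\delta^2}\,dt .
\]
Fix $s\in I$ and put $q=\gamma_c(s)$. Since the bundle $T^cM$ is $\CC^1$,
\[
X(\gamma_c(t))=g(t)X(q)+O(|t-s|),
\]
where the complex scalar $g(t)$ is bounded and tends uniformly to $1$ as $t\to s$. Also, $b$ and $m$ are uniformly continuous on $L$. Integrate the inequality for $\dot\gamma_c$ from $s$, and insert the result in $A_c$. The Gaussian reproduces affine functions, its tails are negligible, and $\delta^2=o(a)$. Uniformly for $|\xi|\le3$, we obtain
\begin{equation}\tag{6.3}
A_c(s+\delta\xi)=q+\delta k(\xi)X(q)+a\bigl(m(q)+\xi b(q)+O(\theta)+o(1)\bigr),
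\end{equation}
where $k$ is a holomorphic scalar function with $k(\xi)=\xi+o(1)$ as $\delta\to0$. The constant in $O(\theta)$ is absolute. Thus the lack of smoothness of $N$ affects only the term in $T^c_qM$.

Let $\eps_0=\min_L\eps$ and $Q=\{s+i\delta t:s\in I,\ |t|\le1+\theta\}$. Let $z\in\C^n$ with $|z|\le\eps_0a/2$. By (6.3), the base of $A_c(s+i\delta t)+z$ is $q+O(\delta)$ and satisfies $\sigma=\delta(t+O(\mu)+o(1))$. For small $\theta$ and $\delta$, its height is $av$, where
\[
\bigl|v-\tfrac{1+t}2w_+(q)-\tfrac{1-t}2w_-(q)\bigr|\le\tfrac23\eps_0 .
\]
Hence, if $\theta$ and $\mu_0$ are small, $v$ belongs to the set $B$ over the base, and the point lies in $H_\pm$ when $|t\mp1|\le\theta$.

{\it Step 2: continuation along the strips.} The long sides of $(A_c+z)(Q)$ lie in $H_\pm$. For small $\delta$, the short sides, and the whole strip when $c=1$, lie in finitely many sets $W_{p'}$ with $p'\in L_0$. By \S5.1, the germs of $f$ given there match. The continuity principle continues $f$ along $(\zeta,z)\mapsto A_0(\zeta)+z$. The continuation is $f_\pm$ on the bands $|t\mp1|\le\theta$.

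{\it Step 3: continuation along $M(\delta)$.} Take a $\CC^1$ section $Y$ of $T^cM$ with $Y(p)=JX(p)$. Its trajectories through the points $x\in N$ foliate $M$ near $p$. For $u=O(\delta)$, we have
\[
\exp(uY)x=x+u\,j(x)X(x)+O(\delta^2),
\]
where the scalar $j(x)$ tends to $i$ as $x\to p$. On the part $|\sigma|\le\delta$ of this trajectory, solve $k(\xi)=j(x)u/\delta$, with $k$ taken from (6.3) for $c=s=0$. Then $\xi=i\sigma/\delta+o(1)$ as $x\to p$ and $\delta\to0$. By (6.3),
\[
\exp(uY)x+a\,\ell(\sigma/\delta)=A_0(\delta\xi)+z,\qquad\delta\xi\in Q,\quad|z|\le\eps_0a/2,
\]
provided that $\theta$ and $\delta$ are small and $x$ is in a small fixed neighborhood of $p$.

So $f_-$ continues along this path of $M(\delta)$ to $f_+$. Analytic continuation depends continuously on the path, and these paths foliate the middle part of $M(\delta)$. Proposition 5.3 (B) now applies.
\end{proof}

\subsection*{6.4. The residual set is empty in case (a)}
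Otherwise, $\Sigma$ has a supporting arc. Write it as $\{\exp(sX)p:s\in I\}$ with $p\in\Sigma$, and let $L$ be a thin compact neighborhood of it. Take a small closed ball $V_0\subset N$ around $p$, such that the ends of the arcs $\{\exp(sX)x:s\in I\}$, $x\in V_0$, avoid $\Sigma$. For some $x_1\in V_0$, the whole arc avoids $\Sigma$.

Choose smooth fields $Z_\delta$ with $|Z_\delta-X-\mu b|\le\theta\mu$ on $L$. They tend to $X$, so their trajectories tend to those of $X$. Join $x\in V_0$ to $x_1$ by a path in $V_0$. The $Z_\delta$-trajectories issued from this path satisfy the hypotheses of Lemma 6.2, with $L_0$ independent of $x$ and $\delta$. Hence $p$ is regular, a contradiction.

\subsection*{6.5. The residual set is empty in case (b)}
Let $L$ be a small compact ball of $N$, and let $\mu\le\mu_0$. Suppose that an exterior normal $\omega$ of $\Sigma$, at a point $p\in{\rm int}\,L$, annihilates a vector $Z$ with $|Z-(X+\mu b)(p)|\le\theta\mu/3$. In a chart centered at $p$, choose $Y$ with $\omega(Y)=1$, and put
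\[
\gamma_c(s)=x+sZ+h\,(s^2/T+cT)\,Y,\qquad I=[-T,T],\quad I'=2I .
\]
If $h>0$ and then $T>0$ are small, and $x$ is near $0$, the condition on $\dot\gamma_c$ holds.

For small $T$, we have $\omega<hT/2$ on the part of $\Sigma$ at distance $O(T)$ from $p$. For $x$ close enough to $0$, we have $\omega\ge3hT/4$ on $\gamma_c(\partial I)$ and on $\gamma_1(I)$. Lemma 6.2 makes $p$ regular, which is false.

Hence $|\omega(X+\mu b)|\ge\theta\mu|\omega|/3$ for all exterior normals of $\Sigma$ in ${\rm int}\,L$. It follows that $\Sigma$ is transversal to the line field $\R(X+\mu b)$ for every sufficiently small continuous function $\mu>0$ on $N$. So $\Sigma$ is almost transversal, and $\mathcal T\{C\}$ forces $\Sigma=\emptyset$. This proves $\W$-removability in both cases. \qed

\section*{\S7. CR- and $L^{\sf p}$-removability; proof of Theorem 1.1}

\subsection*{7.1. Continuous CR functions}
Assume that $M$ is $\CC^{2,\alpha}$ and that $M\setminus C$ is globally minimal. We use the extension theorem of J\"oricke \cite{J2} and Merker \cite{Me}, and its $L^1$ version (see \cite[Part V]{MP2} and \cite[\S11.1]{MP1}). It provides $W$ attached to $M\setminus C$, with a direction $\eta$, to which every continuous, respectively $L^1_{loc}$, CR function $f$ on $M\setminus C$ extends holomorphically. Locally, for $v$ near $\eta$, the translates $f(\cdot+sv)$ converge to $f$ uniformly, respectively in $L^1$, as $s\to0$.

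Section 6 continues $f$ to an open set attached to $M$. It remains to check that a continuous $f$ is also the boundary value in any other direction $v\in\Gamma_q$.

Use the discs of \S4.1 with $\lambda=1-\zeta$ and a push $r^{3/2}\kappa_0\theta$, where $\Pi(\kappa_0\theta)=v$. Here $\kappa_0$ is positive exactly on an arc, and $\theta(\zeta)\in\Gamma_q$ equals $\eta(q)$ near the ends of that arc. Take $\kappa$ supported inside the arc, and $t_1$ a small multiple of $r^{3/2}$. By Lemma 4.4, these discs cover a wedge at $(q,v)$. Their boundaries lie in the union of a closed wedge of direction $\eta$ and a compact subset of $W$, and $f$ is continuous on this union. Translate the discs slightly along $\eta(q)$, apply Lemma 3.7, and pass to the limit. The extension at $A(1-s)$ is then the Poisson integral of $f\circ A$, which tends uniformly to $f(A(1))$. So $C$ is CR-removable.

\subsection*{7.2. Integrable CR functions}
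It suffices to treat ${\sf p}=1$. Let $f\in L^1_{loc}(M)$ be CR off $C$, and put
\[
T(\phi)=\int_Mf\,d\phi\wedge dw,\qquad\phi\in\CC^1_c(M).
\]
We must show that $T=0$ near a given $p\in C$. Work in the adapted frame at $p$, with $\rho$ small and $U$ as in Lemma 3.6. Let $\chi=\chi_1(x)\chi_2(\sigma)$, where $\chi_1=1$ on $|x|\le4\rho$ and is supported in $|x|<5\rho$, and where $\chi_2=1$ near $0$ and has very small support.

If $\phi$ vanishes on $N$, the functions $\phi\chi_2(\sigma/t)$ have bounded differentials and shrinking supports as $t\to0$. Since $T$ takes the same value on them as on $\phi$, we get $T(\phi)=0$. Thus $T(\phi)$ depends only on $\phi|_N$, continuously in the $\CC^1$ norm.

Put $k_z(w)=e^{-\tau(z-w)^2}$. We claim that, for some $c>0$,
\begin{equation}\tag{7.3}
T(\chi k_z)=O(e^{-c\tau})\quad\text{uniformly for }z\in U .
\end{equation}
Since $k_z$ is holomorphic,
\[
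T(\chi k_z)=\int_Mfk_z\chi_2\,d\chi_1\wedge dw+\int_Mfk_z\chi_1\,d\chi_2\wedge dw .
\]
The first integral is $O(e^{-c\tau})$. Call the second $I(0)$, and let $I(d)$ be the same integral over $M_d$, with the cutoffs transported.

We may choose $e$ in \S3.8 with directions close to $\eta$. By the mean value inequality, $f|_{M_d}\to f$ in $L^1_{loc}(M\setminus C)$, so $I(d)\to I(0)$. Fix a small $d_0>0$. By Stokes' theorem, $I(d_0)-I(d)$ is an integral of $fk_z\,d\chi_1\wedge d\chi_2\wedge dw$ over the intermediate manifolds. It is therefore $O(e^{-c\tau})$, uniformly in $d$. Finally,
\[
I(d_0)=\pm\int\chi_2'(u)\Bigl(\int_{M_{d_0}\cap\{\sigma=u\}}\chi_1fk_z\,dw\Bigr)du .
\]
Since $p$ is regular, these slices belong, for both signs of $u$, to one family as in Lemma 3.6. Indeed, we can move each of them within $H_\pm$ to $\{\sigma=u\}+sw_\pm(p)$, and then across $N$ within $W_p$. So the inner integral is independent of $u$ up to $O(e^{-c\tau})$. As $\int\chi_2'=0$, we obtain (7.3).

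For $\phi$ supported close to $p$, put $\phi_\tau(w)=(\tau/\pi)^{n/2}\int_N\phi(z)k_z(w)\,dz$. Write $d\phi=\sum D_j\phi\,dz_j$ on $N$. Integration by parts gives $\partial_{w_j}\phi_\tau=(D_j\phi)_\tau$, so $\chi\phi_\tau\to\phi$ in $\CC^1(N)$. By (7.3), $T(\phi)=\lim T(\chi\phi_\tau)=0$. This completes the proof of Theorem 1.2 and Corollary 1.3. \qed

\subsection*{7.4. Proof of Theorem 1.1}
By Lemma 3.2, the leaves form a topological foliation of the disc. By Kaplan's theorem \cite{K}, both ends of each leaf go to infinity in the disc, and there is a continuous function $h$ which is constant on leaves and has no local extremum.

Let $A$ be a nonempty compact subset of the disc, and let $p$ maximize $h|_A$. A long arc of the leaf through $p$ has its ends outside $A$. It is a limit of arcs on which $h>h(p)$, so it supports $A$. Theorem 1.2 {\bf(a)} applies.

If $M=S^3$, Hartogs' theorem extends the CR functions to the ball. By Stout's theorem \cite{S}, a compact subset of $S^3$ with this extension property is polynomially convex. \qed

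\section*{\S8. Construction of nonremovable sets}

\subsection*{8.1. A covering by slabs}
In this section, $N$ is of class $\CC^\infty$. Let $A\subset N$ be a nonempty compact set which has no supporting arc and contains no whole leaf. Let $K'$ be a compact neighborhood of $A$ in $N$.

\begin{stmt}{Lemma 8.2}
There are finitely many open sets $V_j\subset K'$, smooth real functions $\psi_j$ near $\overline{V_j}$ with $X\psi_j\ne0$, and compact sets $L_j\subset V_j\cap\{|\psi_j|<1\}$, such that $O=\bigcup{\rm int}\,L_j$ contains $A$ and all the sets $\partial V_j\cap\{|\psi_j|\le1\}$.
\end{stmt}

\begin{proof}
The set $A$ contains no half-leaf, for the limit set would contain a whole leaf. So each point of $A$ lies on the axis $(-1,1)\times\{0\}$ of a $\CC^1$ flow box $[-2,2]\times\overline B\subset K'$, where $B$ is a ball and $\{\pm1\}\times\overline B$ misses $A$. Write its coordinates as $(t,\xi)$. Finitely many of the sets $(-1,1)\times\frac12B$ cover $A$; let $O_0$ be their union.

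Fix one of these boxes. As there is no supporting arc, every segment $[-1,1]\times\{\xi\}$ meets $A$. Let $I(\xi)$ be the uppermost component of the intersection. There are arbitrarily small neighborhoods $(t_-,t_+)$ of $I(\xi)$ with $(t_-,\xi)\notin A$. Since $[t_-,1]\times\{\xi\}$ does not support $A$, we have $I(\xi')\subset(t_-,t_+)$ for $\xi'$ near $\xi$.

We now argue as in Cellina's approximate selection theorem. Cover $\partial B$ by open sets $B_k$, with open intervals $I_k\subset(-1,1)$ such that $I_k\times B_k\subset O_0$ and $I(\xi)\subset I_k$ on $B_k$. Average points of the $I_k$ by a partition of unity, obtaining a function $g$. The intervals used at $\xi$ all contain $I(\xi)$, so their union is an interval. Hence the graph of $g$ over $\partial B$ lies in $O_0$.

Extend $g$ to $\overline B$ with $|g|<1$, and choose a smooth $h$ with $0<h\le1$, so that $g=0$ and $h=1$ on $\frac12B$, while $h$ is very small on $\partial B$. Take $V_j=(-2,2)\times B$, $\psi_j=(t-g)/h$, and a large compact set $L_j\subset(-1,1)\times\frac12B$. The required properties survive a $\CC^1$-small smoothing of $\psi_j$.
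\end{proof}

\begin{stmt}{Proposition 8.3}
The set $K'$ is neither CR- nor $\W$-removable in any sufficiently thin neighborhood $M'$ of $N$ in $M$.
\end{stmt}

\begin{proof}
Write the points near $N$ as $x+Jy$, with $x\in N$ and $y\in T_xN$. Split $y=y^\parallel+y^\perp$ along the characteristic line and orthogonally to it. Extend $\psi_j$ to a smooth complex function with $\bar\partial\psi_j=O(|y|^\infty)$. Then $\Im\psi_j=d\psi_j(y)+O(|y|^2)$.

Let $G(\zeta)=\log|\zeta+\sqrt{\zeta^2-1}|\ge0$ be the Green function of $\C\setminus[-1,1]$, extended by zero. On bounded sets,
\[
c|\Im\zeta|\le G(\zeta)\le c^{-1}\dist(\zeta,[-1,1])^{1/2},
\]
and $G=O(|\Im\zeta|)$ when $\Re\zeta$ stays in a compact part of $(-1,1)$. So there are $c_1,R>0$ such that, for small $y$,
\begin{equation}\tag{8.4}
\begin{aligned}
G(\psi_j)&\ge c_1|y|&&\text{if }x\in\overline{V_j}\text{ and }|y^\perp|\le c_1|y|,\\
G(\psi_j)&\le R|y|&&\text{if }x\in L_j .
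\end{aligned}
\end{equation}

Fix $\Lambda$ large compared with $R/c_1$ and $1/c_1$. Let $|y|_\Lambda$ be a smooth Riemannian norm within a factor $2$ of $\Lambda^{-1}|y^\parallel|+\Lambda|y^\perp|$. Choose smooth weights $0<\rho_j\le1$, equal to $1$ on $L_j$ and at most $c_1/(2R)$ near $\partial V_j$. Put
\[
u_j=\rho_j(x)|y|_\Lambda+R'|y|^2-G(\psi_j).
\]

The first term is locally a supremum of functions bounded in $\CC^2$, so its Levi form is bounded below. The function $|y|^2$ is strictly plurisubharmonic near $N$. Where $u_j<0$, the distance from $\psi_j$ to $[-1,1]$ is at least a positive multiple of $|y|^2$. As $G$ is harmonic off the slit, the Levi form of $G(\psi_j)$ is $O(|y|^\infty)$ there. Hence, for $R'$ large and $y$ small, $u_j$ is plurisubharmonic where it is negative.

A totally real submanifold has a basis of pseudoconvex neighborhoods. Take a very thin one, $\mathcal N$, and define
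\[
\Omega=\{x+Jy\in\mathcal N:\ u_j<0\text{ for every }j\text{ such that }x\in V_j\}.
\]
If $x\in L_k$, the inequality $u_k<0$ and (8.4) give
\begin{equation}\tag{8.5}
y\ne0,\qquad|y|_\Lambda\le R|y|,\qquad|y^\perp|\le2R|y|/\Lambda .
\end{equation}

Near a point $x_0\in\partial V_j$, the $j$-th condition is redundant. Indeed, if $x_0\notin O$, then $G(\psi_j)$ has a uniform positive lower bound near $x_0$. If $x_0\in{\rm int}\,L_k$, then the $k$-th condition, (8.4) and (8.5) give $u_j\le(c_1/2+R'|y|-c_1)|y|<0$. So over a neighborhood of any $x_0\in N$, the set $\Omega$ is defined by the inequalities $u_j<0$ with $x_0\in V_j$. It is thus open and locally pseudoconvex in $\mathcal N$, hence pseudoconvex.

Clearly $N\setminus K'\subset\Omega$. On $M\setminus N$, close to $N$, we have $y^\perp=o(|y|)$, so $|y|_\Lambda\le3|y|/\Lambda$ and $u_j<0$ by (8.4). Therefore $M'\setminus K'\subset\Omega$ for thin $M'$.

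Take $f\in\OO(\Omega)$ which cannot be continued across $\partial\Omega$. Suppose that $K'$ were CR- or $\W$-removable in $M'$, and let $p\in A$. There would be a holomorphic function on a connected wedge at some $(p,v)$ agreeing with $f$ near $M^+$; in the CR case this uses boundary uniqueness. We may assume $v\ne0$, so that $v=[Jy]$ with $y=y^\perp\ne0$. For small $s>0$, the point $p+sJy$ lies in the wedge, but it is outside $\Omega$ by (8.5). This contradicts the choice of $f$.
\end{proof}

\subsection*{8.6. Proof of Theorem 1.4}
Assume $\mathcal F\{K\}$. If $K$ were not stably removable, Theorem 1.2 would give line fields $Z_k$ tending to the characteristic one, and nonempty compact sets $A_k$, in shrinking neighborhoods of $K$, with no supporting arc for $Z_k$. A subsequence of $(A_k)$ has a Hausdorff limit $A\subset K$. Take a supporting arc of $A$, and a small ball around one of its points in $A$. For large $k$, the corresponding $Z_k$-arcs through this ball have their ends outside $A_k$, and some but not all of them meet $A_k$. Since the ball is connected, one of them supports $A_k$, a contradiction.

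Conversely, assume that $\mathcal F\{K\}$ fails, and let $K'$ be any compact neighborhood of $K$. If $K$ contains no whole leaf, Proposition 8.3 applies to a nonempty closed subset without supporting arc. This also proves the last assertion of the theorem.

Suppose now that $K$ contains a whole leaf. If $n=2$ and this leaf is not closed, the classical construction of closed transversals gives a closed immersed curve $A\subset{\rm int}\,K'$ transversal to the foliation. It has no supporting arc and contains no leaf, so Proposition 8.3 applies again.

In the remaining cases, ${\rm int}\,K'$ contains embedded closed curves which are as nearly characteristic as we wish. This is clear for a closed leaf. For $n\ge3$, the leaf passes twice, in the same direction, arbitrarily near some point; we close up this arc and put it in general position.

Let $A$ be the boundary of a thin tube around such a curve. The characteristic field is nearly tangent to $A$ and is oriented along the tube. Adding a small outward component and smoothing, we get a nearby smooth line field $Z$ transversal to $A$. Near $N$, the manifold $\widetilde M=\{x+Jy:x\in N,\ y\in Z(x)\}$ is generic and has $Z$ as its characteristic field. By Proposition 8.3, $K'$ is not $\W$-removable in a thin neighborhood of $N$ in $\widetilde M$. So $K$ is not stably removable. \qed

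\renewcommand{\refname}{\S9. References}
\end{document}
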